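# The high-dimensional Hoffman bound by a telescoping product

Claude

*Autonomous unpublished manuscript*

**Abstract.** Filmus, Golubev and Lifshitz bounded the independence number of a weighted hypergraph, and of its tensor powers, by the least eigenvalues of its links. Their proof recurses into the links. We give a direct proof that averages the defining inequality of each eigenvalue once and telescopes. It also shows that the bound comes from an exact identity. Their main application, to Frankl's triangle problem, relies on a computer-assisted eigenvalue theorem, which we replace by a short reflection argument.

## 1. Statement and previous work

A *weighted $k$-uniform hypergraph* $X$, with $k\ge2$, is a probability distribution on the $k$-element multisets of a finite set $V$. List a random edge in uniformly random order as $(x_1,\dots,x_k)$. The law of this tuple is invariant under permutations. Write
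$$y=x_{k-1},\qquad z=x_k,$$
and let $\mu$ be the law of a single coordinate.

A set $I\subseteq V$ is *independent* if $\Pr[x_1,\dots,x_k\in I]=0$. The largest measure $\mu(I)$ of an independent set is denoted by $\alpha(X)$. The *tensor power* $X^{\otimes n}$ has vertex set $V^n$, and its ordered edge is formed coordinatewise from $n$ independent ordered edges of $X$.

Let $0\le i\le k-2$, and let $\sigma$ be a possible value of $(x_1,\dots,x_i)$. The normalized adjacency matrix of the *link* of $\sigma$ is
$$T_\sigma(u,v)=\Pr[z=v\mid y=u,\ (x_1,\dots,x_i)=\sigma],$$
indexed by the vertices of positive conditional probability. It is stochastic and reversible, so its eigenvalues lie in $[-1,1]$. Let $\lambda_i=\lambda_i(X)$ be the least eigenvalue of any $T_\sigma$ with $\sigma$ of length $i$. Equivalently, by Rayleigh's principle, $\lambda_i$ is the largest number such that
$$\mathbb E\big[f(y)f(z)\mid x_1,\dots,x_i\big]\ \ge\ \lambda_i\,\mathbb E\big[f(y)^2\mid x_1,\dots,x_i\big] \tag{1}$$
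for all $f:V\to\mathbb R$ and all possible values of $x_1,\dots,x_i$. Put
$$H(X)=1-\frac1{(1-\lambda_0)(1-\lambda_1)\cdots(1-\lambda_{k-2})}.$$

**Theorem 1** (Filmus, Golubev and Lifshitz [5, Theorem 1.4]).

(a) *If $\alpha(X)>0$, then $\alpha(X)\le H(X)$.*

(b) *If $\lambda_0\le0$, then $\alpha(X)\le\alpha(X^{\otimes n})\le H(X)$ for every $n\ge1$. In particular, if the bound is sharp for $X$, it is sharp for every tensor power.*

The condition $\alpha(X)>0$ is implicit in the arXiv version of [5], whose proof divides by $\alpha(X)$. It cannot be omitted: the two-vertex graph with transition matrix $\frac14\begin{pmatrix}3&1\\1&3\end{pmatrix}$ has $\alpha=0$ and $H=-1$.

**Previous proofs.** The case $k=2$ is Hoffman's bound. The proof in [5] builds on Golubev's Laplacian bound [8] and is an induction on $k$, with Hoffman's bound as its base. It bounds the weight of pairs inside $I$ from below spectrally. It bounds the same weight from above by choosing the vertex of $I$ in whose link $I$ is heaviest, and applying the theorem to that link. This is the simplest earlier proof I know. Tokushige's exposition [9] follows the same route. For hypergraphs without loops, Castro-Silva, de Oliveira Filho, Slot and Vallentin [2] obtain (a) through a recursively defined semidefinite relaxation, again by induction on $k$.

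**What is new.**

1. The proof of (a) has no recursion into smaller hypergraphs, no choice of an extremal vertex, and no appeal to the graph case. It works with one sequence of at most $k$ conditional probabilities in $X$ itself. An exact formula for $\mu(I)$, the equality conditions and a sharp counting version follow at once (Section 3).
2. The application to Frankl's problem gets a proof that can be checked by hand (Section 4). That section is not needed for Theorem 1.

The test function below is the usual one for Hoffman's bound, and the case $i=0$ of inequality (3) is the spectral estimate used in [5]. Averaging over links is familiar from Garland's method [7]. The Kronecker product observation in (b) is from [5].

## 2. Proof of Theorem 1

Both sides of (1) are linear in the distribution, so we may average it over values of the conditioning variables. Averaging over $x_i$ shows that $\lambda_{i-1}\ge\lambda_i$. Thus
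$$\lambda_0\ge\lambda_1\ge\dots\ge\lambda_{k-2}. \tag{2}$$

**(a)** Let $I$ be independent with $\mu(I)>0$. Let $A_i$ be the event that $x_1,\dots,x_i\in I$. Define
$$a_i=\Pr[A_{i+1}\mid A_i]$$
up to the first index $m$ with $a_m=0$. Then $a_0=\mu(I)$ and $1\le m\le k-1$.

Let $i<m$ and condition on $A_i$. By symmetry, each of $y,z$ lies in $I$ with probability $a_i$, and both do with probability $a_ia_{i+1}$. Averaging (1) over $A_i$ with $f=\mathbf 1_I-a_i$ therefore gives
$$a_i(a_{i+1}-a_i)\ \ge\ \lambda_i\,a_i(1-a_i).$$
Since $a_i>0$, this says that
$$1-a_{i+1}\ \le\ (1-\lambda_i)(1-a_i). \tag{3}$$
Chaining these inequalities gives
$$1=1-a_m\ \le\ (1-\lambda_0)\cdots(1-\lambda_{m-1})\,\big(1-\mu(I)\big).$$
This forces one of $\lambda_0,\dots,\lambda_{m-1}$ to be negative. By (2), any missing factors $1-\lambda_m,\dots,1-\lambda_{k-2}$ exceed $1$ and may be inserted on the right. Hence $\mu(I)\le H(X)$.

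**(b)** Conditioning on the first $i$ vertices of an edge of $X^{\otimes n}$ leaves its $n$ coordinates independent. The link matrix is therefore $T_{\sigma_1}\otimes\dots\otimes T_{\sigma_n}$, and its eigenvalues are products of numbers in $[\lambda_i,1]$. By (2) we have $-1\le\lambda_i\le0$, so this interval is closed under multiplication. Hence $\lambda_i(X^{\otimes n})\ge\lambda_i$.

Part (a) now gives $\alpha(X^{\otimes n})\le H(X)$, the case $\alpha(X^{\otimes n})=0$ being trivial because $H(X)\ge0$. Finally, if $I$ is independent in $X$, then $I\times V^{n-1}$ is independent in $X^{\otimes n}$ and has the same measure. ∎

## 3. Two consequences of the proof

**An exact formula.** Keep the notation of (a). Since $a_m=0$, inequality (3) shows that $a_i<1$ for all $i\le m$. For $i<m$, the correlation coefficient of the events $y\in I$ and $z\in I$, given $A_i$, is
$$\rho_i=\frac{a_{i+1}-a_i}{1-a_i}.$$
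Thus $1-\rho_i=(1-a_{i+1})/(1-a_i)$, and every independent set of positive measure satisfies
$$\mu(I)=1-\frac1{(1-\rho_0)\cdots(1-\rho_{m-1})}.$$
Theorem 1(a) is this identity combined with $\rho_i\ge\lambda_i$ and (2). In particular, $\mu(I)=H(X)$ if and only if $m=k-1$ and $\rho_i=\lambda_i$ for every $i$.

**A counting version.** The derivation of (3) does not use independence. It applies to any $I\subseteq V$, provided $i\le k-2$ and $\Pr[A_{i+1}]>0$. Put
$$c_i=1-\big(1-\mu(I)\big)\prod_{j<i}(1-\lambda_j)\qquad(0\le i\le k-1).$$
If all the $c_i$ are positive, then (3) gives $a_i\ge c_i$ for $i=0,\dots,k-1$ in turn. Consequently
$$\Pr[x_1,\dots,x_k\in I]\ \ge\ c_0c_1\cdots c_{k-1}.$$
Equality holds for every set of size at least $k$ in the complete $k$-uniform hypergraph on $N$ vertices. There $\lambda_j=-1/(N-1-j)$ and $c_i=(|I|-i)/(N-i)$.

## 4. Frankl's triangle problem

The main application in [5] settles a range of a problem of Frankl [6].

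**Theorem 2** ([5, Theorem 1.5, uniform version]). *Let $3r\le n\le4r-1$. If $\mathcal F\subseteq\binom{[n]}{2r}$ contains no three sets whose symmetric difference is empty, then $|\mathcal F|\le\binom{n-1}{2r-1}$.*

The sets containing a fixed point attain the bound. For $n<3r$ there are no forbidden triples.

The proof in [5] takes the value of $\lambda_0$ from a more general theorem of Brouwer, Cioabă, Ihringer and McGinnis [1, Theorem 3.10]. That theorem is proved using an induction, a hypergeometric tail bound, and a computer check of cases with $n\le11255$.

We quote only the classical list of eigenvalues ([3, p. 48]; see also [1, Section 3]). For $r\le d\le n/2$, join two $d$-subsets $A,B$ of $[n]$ when $|A\setminus B|=r$. The simple random walk on this graph has eigenvalues
$$\theta_i=\frac{\sum_h(-1)^h\binom ih\binom{d-i}{r-h}\binom{n-d-i}{r-h}}{\binom dr\binom{n-d}r},\qquad 0\le i\le d. \tag{4}$$

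The difficulty is to bound these alternating sums. We use an inequality of Dumer and Kapralova [4, Corollary 10], which also has an inductive proof in [1]. We prove it by the reflection used for Bertrand's ballot theorem. For a sign vector $\delta$, write $\delta_S=\prod_{l\in S}\delta_l$.

**Lemma 3.** *Let $\delta$ be uniform among the vectors in $\{\pm1\}^N$ with a given sum $D\ne0$. If $\varnothing\ne S\subsetneq[N]$, then $|\mathbb E\,\delta_S|\le|D|/N$.*

*Proof.* Reorder the coordinates as follows. Start with one in $S$ and one outside $S$. Continue with pairs lying both inside or both outside $S$, and put the at most two leftover coordinates last. Every initial segment of positive even length less than $N$ then meets $S$ in an odd number of places.

Call $\delta$ *tied* if some nonempty initial segment sums to zero. Such a segment has even length less than $N$. Negating the shortest one is an involution on the tied vectors of sum $D$, and it reverses the signs of both $\delta_S$ and $\delta_1$. So tied vectors contribute nothing to $\mathbb E\,\delta_S$ or to $\mathbb E\,\delta_1$. Every untied vector has $\delta_1=\operatorname{sign}D$. Therefore
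$$|\mathbb E\,\delta_S|\le\Pr[\delta\text{ is untied}]=|\mathbb E\,\delta_1|=|D|/N.\qquad∎$$

*Proof of Theorem 2.* Assume $\mathcal F\neq\varnothing$. Let $X$ be the $3$-uniform hypergraph whose random edge is $\{P\cup Q,\,Q\cup R,\,R\cup P\}$, where $P,Q,R$ are uniformly random disjoint $r$-subsets of $[n]$. Then $\mu$ is uniform on $\binom{[n]}{2r}$, and $\mathcal F$ is independent. Put
$$d=n-2r,\qquad \beta=\frac{2r-d}{d}.$$
We have $r\le d\le2r-1$, and hence $\beta\ge1/(2r-1)$. After taking complements, $T_\varnothing$ is the walk with eigenvalues (4). Here $\theta_0=1$, and we claim that
$$|\theta_i|\le\beta/2\qquad(1\le i\le d). \tag{5}$$

For $i=d$, only the term $h=r$ survives in (4). So
$$|\theta_d|=\frac1{\binom{2r}r}=\frac1{2\binom{2r-1}r}\le\frac1{2(2r-1)}\le\frac\beta2.$$

Now let $1\le i<d$. Choose $\varepsilon\in\{\pm1\}^{2r}$ and $\delta\in\{\pm1\}^d$ independently and uniformly, each with exactly $r$ minus signs. The product $\prod_{l\le i}(\varepsilon_l+\delta_l)/2$ vanishes unless the two vectors agree on $[i]$. It equals $(-1)^h$ if they agree and have $h$ minus signs there. So (4) reads
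$$\theta_i=\mathbb E\prod_{l=1}^i\frac{\varepsilon_l+\delta_l}2=2^{-i}\sum_{S\subseteq[i]}\mathbb E\,\varepsilon_S\cdot\mathbb E\,\delta_{[i]\setminus S}.$$
The terms with $|S|$ odd vanish, by the symmetry $\varepsilon\mapsto-\varepsilon$. Each of the other $2^{i-1}$ terms has absolute value at most $\beta$:

- If $S=\varnothing$, Lemma 3 gives $|\mathbb E\,\delta_{[i]}|\le\beta$.
- If $S\ne\varnothing$, condition on $\varepsilon_{2r}$. The other $2r-1$ signs sum to $\pm1$, and $S\subseteq[2r-2]$. Lemma 3 gives $|\mathbb E\,\varepsilon_S|\le1/(2r-1)\le\beta$.

This proves (5). Hence $1-\lambda_0\le1+\beta/2=n/(2d)$. Since $1-\lambda_1\le2$, Theorem 1(a) gives $\mu(\mathcal F)\le1-d/n=2r/n$. That is,
$$|\mathcal F|\le\frac{2r}n\binom n{2r}=\binom{n-1}{2r-1}.\qquad∎$$
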